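\documentclass{amsart}
\usepackage{latexsym,amssymb}
\def\proof{\medskip\noindent{\sc Proof. }}
\def\EOP{\hfill$\Box$\medskip}
\def\reals{{\mathbb R}}
\def\vol{\operatorname{vol}}
\def\conv{\operatorname{conv}}
\def\dist{\operatorname{dist}}
\def\Flat{\operatorname{Flat}}
\def\Dim{\operatorname{Dim}}
\def\Cone{\operatorname{Cone}}
\def\Vol{\operatorname{Vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}{Question}[section]
\newtheorem{examp}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\begin{document}
\title{On collapsing nerves of convex sets with large intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1975, Wegner proved that the nerve of a finite family of convex sets in
$\reals^d$ is $d$-collapsible. We determine what happens when the nerve
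records only the intersections that are large. If large means containing
a $k$-flat, then the resulting complexes are exactly the nerves of convex
sets in $\reals^{d-k}$. This answers a question of Ludwigson and Sober\'on
and gives the optimal fractional Helly theorem for flats. If large means
having dimension at least $k\ge 1$, then the complex is
$(2d-k)$-collapsible, and this is best possible. The same holds for
$k$-dimensional cones in closed or open sets. As an application, the
complex of intersections of large volume is $(2d-1)$-Leray up to a loss
depending only on $d$ and the number of sets. This yields a fractional
Helly theorem for volume with the function $1-(1-\alpha)^{1/(2d)}$, up to
an arbitrarily small error.
\end{abstract}

\section{Introduction}\label{intro}

Wegner introduced $d$-collapsibility in [20] as a combinatorial property
shared by all nerves of convex sets in $\reals^d$. It implies Helly's
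theorem, and it also implies the optimal fractional Helly theorem ([5],
[12]) and the colorful Helly theorem for matroids ([13]). Many variants of
Helly's theorem conclude that an intersection is large rather than merely
nonempty. De Santis treated intersections containing a $k$-flat in [4].
Katchalski treated those of dimension at least $k$ in [14] and those
containing a $k$-dimensional cone in [15]. B\'ar\'any, Katchalski and Pach
treated volume in [2]. Each variant has its own version of the nerve, to
which Wegner's theorem does not directly apply.

Ludwigson and Sober\'on recently proved a fractional Helly theorem for
$k$-flats in [16]. In Section 6 of that paper they ask whether the optimal
classical bounds hold with $d$ replaced by $d-k$, and they pose the
stronger problem of showing that the associated nerve is
$(d-k)$-collapsible. Our aim is to solve this problem, and then to find the
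corresponding sharp numbers for the other three variants.

Our main results appear in Sections 5, 6 and 7, respectively:
\begin{enumerate}
\item
For arbitrary convex sets, the nerve for $k$-flats is the ordinary nerve of
a family of convex sets in $\reals^{d-k}$. In particular, it is
$(d-k)$-collapsible.
\item
For $1\le k\le d$, the nerve for dimension at least $k$ is
$(2d-k)$-collapsible. So is the nerve for $k$-dimensional cones, provided
each set is closed or open. Neither need be $(2d-k-1)$-Leray.
\item
For any $n$ convex sets, some $(2d-1)$-Leray complex contains all
subfamilies whose intersection has volume at least $1$, and contains only
subfamilies whose intersection has volume at least $c(d,n)>0$. The number
$2d-1$ cannot be lowered.
\end{enumerate}
The first result needs only a slicing argument. The second is proved by
partitioning the faces into Boolean algebras, each read off from three
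optimization problems. The third follows from the second, used for rays,
by a compactness argument that gives no explicit value of $c(d,n)$.

Recording a face by an extremal point of its intersection goes back to
Wegner's proof. The work closest to (2) is Ivanov's colorful theorem for
systems of homogeneous linear inequalities [9], where the optimal number of
colors is $2d-k+1$. See also Rao [17] for colorful theorems with dimension
conditions. Closest to (3), Sarkar, Xue and Sober\'on [19] treat ellipsoids
as points of a convex parameter space, which leads to bounds quadratic in
$d$. Dam\'asdi, F\"oldv\'ari and Nasz\'odi [3] proved a colorful theorem for
volume with $3d$ colors. Fractional theorems for volume were proved by Jung
and Nasz\'odi [11] for $(3d+1)$-tuples, and by Frankl, Jung and Tomon [7]
for $(d+1)$-tuples. Statements about color classes follow from our results,
but we claim no priority for those special cases.

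Section 2 collects definitions and the results we quote. Section 3 explains
how a filtration by Boolean algebras collapses a complex, and Section 4
produces such filtrations from systems of linear inequalities.

\section{Background}\label{background}

Throughout, $d\ge 1$ and $(C_v)_{v\in V}$ is a finite family of convex sets
in $\reals^d$. For $\sigma\subseteq V$, write
$C_\sigma=\bigcap_{v\in\sigma}C_v$, with $C_\emptyset=\reals^d$. We use the
same notation for other families. The {\bf nerve} of the family is the
simplicial complex $\{\sigma : C_\sigma\ne\emptyset\}$. We allow elements
$v\in V$ for which $\{v\}$ is not a face.

\begin{defn}
For $0\le k\le d$ and $s>0$, define the following simplicial complexes on
$V$:
\begin{align*}
\Flat_k&=\{\sigma : C_\sigma \text{ contains an affine subspace of dimension } k\},\\
\Dim_k&=\{\sigma : C_\sigma\ne\emptyset \text{ and } \dim C_\sigma\ge k\},\\
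\Cone_k&=\{\sigma : C_\sigma \text{ contains a translate of a convex cone of dimension } k\},\\
\Vol_s&=\{\sigma : \vol C_\sigma\ge s\}.
\end{align*}
\end{defn}

\subsection{Collapsibility and Leray numbers}

A complex is {\bf $t$-representable} if it is the nerve of a family of
convex sets in $\reals^t$. Suppose a face $\rho$ with $|\rho|\le t$ lies in
a unique maximal face. Removing all faces that contain $\rho$ is called an
{\bf elementary $t$-collapse}. A complex is {\bf $t$-collapsible} if all of
its faces can be removed by a sequence of such steps. It is
{\bf $t$-Leray} if $\tilde H_q(\Delta[U];{\mathbb Z})=0$ for all $q\ge t$
and all induced subcomplexes $\Delta[U]$.

\begin{thm}[Wegner {[20]}]\label{wegner}
Every $t$-representable complex is $t$-collapsible, and every
$t$-collapsible complex is $t$-Leray.
\end{thm}

The next theorem is due to Kalai [12] and Eckhoff [5] for nerves of convex
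sets. See [1] for Kalai's extension to Leray complexes.

\begin{thm}\label{ubt}
Let $\Delta$ be a $t$-Leray complex on a set of $n>t$ elements.
\begin{enumerate}
\item
If $0\le r\le n-t$ and no face has more than $t+r$ elements, then the number
of faces with $j$ elements is at most
$\sum_{i=0}^t\binom{n-r}{i}\binom{r}{j-i}$.
\item
If at least $\alpha\binom{n}{t+1}$ faces have $t+1$ elements, then some face
has at least $(1-(1-\alpha)^{1/(t+1)})n$ elements.
\end{enumerate}
\end{thm}

\begin{thm}[Kalai and Meshulam {[13]}]\label{km}
Let $\Delta$ be a $t$-Leray complex on $V$, and let $M$ be a matroid on $V$
whose independent sets are all faces of $\Delta$. Then some face $\sigma$
has the property that $V\setminus\sigma$ has rank at most $t$ in $M$.
\end{thm}

In particular, suppose $V$ is partitioned into $t+1$ nonempty color classes,
and every set with at most one element of each color is a face. Then some
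color class is a face.

\subsection{Discrete Morse theory}

A matching on the Hasse diagram of the face poset of a complex is
{\bf acyclic} if no directed cycle arises when matched edges point up and
the remaining edges point down. Unmatched faces are {\bf critical}. We
include the empty face. By Forman's theorem [6], if every critical face has
at most $t$ elements, then the reduced homology vanishes in all degrees
$q\ge t$. Acyclic matchings on the successive differences of a filtration by
subcomplexes combine into an acyclic matching on the whole complex; see
Hersh [8, Lemma 4.1] or Jonsson's Cluster Lemma in [10].

\section{Filtrations by Boolean algebras}\label{filtration}

For $R\subseteq T\subseteq V$, let $[R,T]$ denote the Boolean algebra
$\{\sigma : R\subseteq\sigma\subseteq T\}$.

\begin{defn}
A {\bf Boolean filtration of width $t$} of a collection of subsets of $V$ is
an ordered partition of the collection into intervals
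$[R_1,T_1],\dots,[R_m,T_m]$ such that
\begin{enumerate}
\item $|R_i|\le t$ for all $i$, and
\item if $\sigma\in[R_i,T_i]$, $\tau\in[R_j,T_j]$ and $\sigma\subseteq\tau$,
then $i\le j$.
\end{enumerate}
\end{defn}

The following observation is standard.

\begin{lem}\label{boolean}
Suppose a simplicial complex $\Delta$ has a Boolean filtration of width $t$.
Then $\Delta$ is $t$-collapsible. Moreover, each induced subcomplex has an
acyclic matching whose critical faces have at most $t$ elements, so $\Delta$
is $t$-Leray.
\end{lem}

\proof
Let $\Delta_j$ be the union of the first $j$ intervals. By (2), this is a
subcomplex, and its faces containing $R_j$ are exactly those in $[R_j,T_j]$.
Thus passing from $\Delta_j$ to $\Delta_{j-1}$ is an elementary
$t$-collapse.

For $U\subseteq V$, the intervals $[R_j,T_j\cap U]$ with $R_j\subseteq U$
form a Boolean filtration of $\Delta[U]$. On each interval with more than
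one member, match faces by adding or removing a fixed element of
$(T_j\cap U)\setminus R_j$. This is a perfect acyclic matching of the
interval. The union of these matchings is acyclic by [8, Lemma 4.1], and
each critical face is one of the sets $R_j$.
\EOP

\section{Boolean algebras from linear inequalities}\label{lp}

This section constructs the intervals we will need. Knowing that each face
is determined by a small subset would not be enough, since we need this
subset to be unique. We obtain uniqueness by perturbing right-hand sides.

Consider inequalities $\langle a_e,x\rangle\ge b_e$ on a Euclidean space $X$
of dimension $q$, indexed by a finite set $E$. Call $I\subseteq E$
{\bf independent} if the family $(a_e)_{e\in I}$ is linearly independent. In
that case, let $x_I$ be the solution of least norm to the equations
$\langle a_e,x\rangle=b_e$ for $e\in I$. In particular, $x_\emptyset=0$.

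\begin{defn}
The system is {\bf generic} if $\langle a_e,x_I\rangle\ne b_e$ for every
independent set $I$ and every $e\in E\setminus I$.
\end{defn}

The point $x_I$ is a linear function of $(b_e)_{e\in I}$. Hence, for fixed
vectors $a_e$, the non-generic right-hand sides form a finite union of
hyperplanes in $\reals^E$. Every nonempty open set of right-hand sides
therefore contains a generic one.

For $x\in X$, let $B(x)$ be the set of all $e\in E$ with
$\langle a_e,x\rangle=b_e$, and let $G(x)$ be the set of all $e\in E$ with
$\langle a_e,x\rangle\ge b_e$. For $S\subseteq E$, let $P(S)$ be the solution
set of the inequalities indexed by $S$.

\begin{lem}\label{basis}
Suppose the system is generic. Let $\varphi$ be either $\frac12|x|^2$, or a
linear function $\langle w,x\rangle$ where $w$ is not in the span of fewer
than $q$ of the vectors $a_e$. Suppose $\varphi$ attains its minimum on
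$P(S)$ at $x$. Then:
\begin{enumerate}
\item
$x$ is the only minimizer, and $B(x)$ is an independent subset of $S$.
\item
In the linear case, the vectors $a_e$ for $e\in B(x)$ form a basis of $X$,
and $w$ is a combination of them with positive coefficients.
\item
For $S'\subseteq E$, the point $x$ minimizes $\varphi$ on $P(S')$ if and only
if $B(x)\subseteq S'\subseteq G(x)$.
\end{enumerate}
\end{lem}

\proof
By the optimality conditions for linear constraints and Carath\'eodory's
theorem for cones, there is an independent set $I\subseteq S\cap B(x)$ with
\begin{equation}\label{kkt}
\nabla\varphi(x)=\sum_{e\in I}\lambda_ea_e,\qquad \lambda_e>0.
\end{equation}
In the quadratic case, this places $x$ in the span of $(a_e)_{e\in I}$, so
$x=x_I$. The minimizer is unique by strict convexity. In the linear case,
our assumption on $w$ forces $|I|=q$, so again $x=x_I$. By (\ref{kkt}), every
minimizer satisfies the inequalities in $I$ with equality, and so equals
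$x_I$. In both cases, genericity now gives $B(x)=I$. This proves (1) and
(2).

If $x$ minimizes $\varphi$ on $P(S')$, then $S'\subseteq G(x)$, and
$B(x)\subseteq S'$ by (1). Conversely, these two inclusions say that
$x\in P(S')$ and that (\ref{kkt}) uses only inequalities in $S'$. Since
$\varphi$ is convex, $x$ is then a minimizer on $P(S')$.
\EOP

Now suppose $E$ is a disjoint union of sets $E_v$ for $v\in V$, and write
$E_\sigma=\bigcup_{v\in\sigma}E_v$.

\begin{defn}
A {\bf split system of type $c$}, for $0\le c\le d$, consists of a subset
$Z\subseteq E$ together with two generic systems of inequalities:
\begin{enumerate}
\item an {\bf inner system}, indexed by $Z$, on a space $W$ of dimension $c$;
\item an {\bf outer system}, indexed by $E\setminus Z$, on a space $X$ of
dimension $d-c$.
\end{enumerate}
It {\bf selects} $\sigma\subseteq V$ if the inner inequalities indexed by
$E_\sigma\cap Z$ have a nonempty bounded solution set, and the outer
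inequalities indexed by $E_\sigma\setminus Z$ have a solution.
\end{defn}

Recall that a nonempty polyhedron in $W$ is bounded if and only if the
normal vectors of its defining inequalities positively span $W$.

\begin{prop}\label{split}
The sets selected by a split system of type $c$ have a Boolean filtration of
width $d+c$.
\end{prop}

\proof
Choose $w\in W$ outside the span of any fewer than $c$ inner normal vectors.
For a selected set $\sigma$, let $x^+$ and $x^-$ minimize
$\langle w,\cdot\rangle$ and $\langle -w,\cdot\rangle$, respectively, on its
inner solution set. Let $y$ be the point of least norm in its outer solution
set. Call $(x^+,x^-,y)$ the {\bf label} of $\sigma$.

Fix a label that occurs, and put
$$B=B(x^+)\cup B(x^-)\cup B(y),\qquad G=(G(x^+)\cap G(x^-))\cup G(y).$$
Here the sets attached to $x^\pm$ lie in $Z$, and those attached to $y$ lie
in $E\setminus Z$. We claim that $\tau\subseteq V$ is selected and has this
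label if and only if $B\subseteq E_\tau\subseteq G$.

Necessity is Lemma \ref{basis}(3). For sufficiency, $E_\tau\subseteq G$ shows
that $x^+$ and $y$ solve the inner and outer inequalities of $\tau$. By
Lemma \ref{basis}(2), the cone generated by the normals in $B(x^+)$ contains
$w$ in its interior, and the cone generated by those in $B(x^-)$ contains
$-w$. The sum of these cones contains $0$ in its interior, so it is all of
$W$. The inner solution set of $\tau$ is thus bounded, and $\tau$ is
selected. Lemma \ref{basis}(3) shows that it has the given label.

The sets with this label therefore form the interval $[R,T]$, where
$$R=\{v : E_v\cap B\ne\emptyset\},\qquad T=\{v : E_v\subseteq G\}.$$
Since the sets $E_v$ are disjoint, $|R|\le |B|\le c+c+(d-c)=d+c$.

Order the labels by the value of
$\langle w,x^+\rangle+\langle -w,x^-\rangle+\frac12|y|^2$, breaking ties
arbitrarily. If $\sigma\subseteq\tau$ are both selected, then each of these
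three terms is at least as large for $\tau$ as for $\sigma$. If all three
are equal, then the labels agree, by uniqueness of minimizers. Thus the
ordering has the required property.
\EOP

\section{Intersections containing a flat}\label{flats}

This section solves the problem of Ludwigson and Sober\'on. The idea is to
shrink the sets until every unbounded intersection stays close to the flats
it contains, and then to slice with a distant flat of complementary
dimension. The sets need not be closed.

\begin{thm}\label{flat-thm}
For every finite family of convex sets in $\reals^d$ and every
$0\le k\le d$, the complex $\Flat_k$ is $(d-k)$-representable, and hence
$(d-k)$-collapsible. Conversely, every $(d-k)$-representable complex arises
in this way.
\end{thm}

\proof
For each $\sigma\in\Flat_k$, choose a $k$-flat
$A_\sigma=p_\sigma+L_\sigma$ contained in $C_\sigma$, where $L_\sigma$ is a
linear subspace. Put
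$$P_v=\conv\bigcup_{\sigma\ni v}A_\sigma\ \subseteq\ C_v .$$
It suffices to find a $(d-k)$-flat $X$ that meets every $A_\sigma$ and misses
$P_\tau$ for every $\tau\notin\Flat_k$. Then $\Flat_k$ is the nerve of the
sets $P_v\cap X$.

For a nonempty collection $S$ of faces, let
$L_S=\sum_{\sigma\in S}L_\sigma$. Let $\Pi_S$ be the bounded set of convex
combinations of $(p_\sigma)_{\sigma\in S}$ with all coefficients positive.
Sorting convex combinations by their support shows that $P_v$ is the union
of the sets $\Pi_S+L_S$, over all nonempty collections $S$ of faces
containing $v$. Hence, for $\tau\notin\Flat_k$, the set $P_\tau$ is a finite
union of pieces
$$Q=\bigcap_{v\in\tau}(\Pi_{S_v}+L_{S_v}).$$

Consider a nonempty piece $Q$, and let $L_Q=\bigcap_{v\in\tau}L_{S_v}$. Then
$Q$ is invariant under translation by $L_Q$. Since $Q\subseteq C_\tau$, we
have $\dim L_Q<k$. The function
$x\mapsto\sum_{v\in\tau}\dist(x,L_{S_v})$ is bounded on $Q$, and it induces a
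norm on $\reals^d/L_Q$. So $Q$ lies within a bounded distance of $L_Q$.

Choose a subspace $U$ of dimension $d-k$ complementary to every $L_\sigma$.
The finitely many subspaces $L_Q+U$ are proper, so some vector $z$ lies in
none of them. For every $\lambda>0$, the flat $X=\lambda z+U$ meets each
$A_\sigma$. Its distance from $L_Q$ is $\lambda\dist(z,L_Q+U)$, so it misses
every piece $Q$ once $\lambda$ is large.

For the converse, given convex sets $D_v\subseteq\reals^{d-k}$, take
$C_v=D_v\times\reals^k$.
\EOP

\begin{cor}\label{flat-frac}
Consider $n>d-k$ convex sets in $\reals^d$, where $0\le k<d$.
\begin{enumerate}
\item
Suppose $0\le r\le n-d+k$ and no $d-k+r+1$ of the sets contain a common
$k$-flat. Then the number of $j$-element subfamilies containing a common
$k$-flat is at most
$$\sum_{i=0}^{d-k}\binom{n-r}{i}\binom{r}{j-i}.$$
\item
If at least $\alpha\binom{n}{d-k+1}$ of the $(d-k+1)$-element subfamilies
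contain a common $k$-flat, then some $k$-flat lies in at least
$(1-(1-\alpha)^{1/(d-k+1)})n$ of the sets.
\end{enumerate}
The first bound is attained, and the second is asymptotically optimal.
\end{cor}

\proof
Apply Theorems \ref{flat-thm}, \ref{wegner} and \ref{ubt}. For optimality,
take $r$ copies of $\reals^d$ and $n-r$ sets $H\times\reals^k$, where the
$H$ are affine hyperplanes in general position in $\reals^{d-k}$. The faces
are the subfamilies with at most $d-k$ members of the second kind, giving
equality in (1). Letting $n\to\infty$ with $r/n$ converging shows that the
function in (2) cannot be increased.
\EOP

\section{Intersections of given dimension and intersections containing a cone}
\label{dimension}

No single slice is available for $\Dim_k$ or $\Cone_k$, and the answer turns
out to be larger than $d$ whenever $1\le k<d$.

\begin{thm}\label{dim-thm}
Let $1\le k\le d$. For every finite family of convex sets in $\reals^d$, the
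complex $\Dim_k$ has a Boolean filtration of width $2d-k$. The same holds for
$\Cone_k$ if each set is closed or open. In particular, these complexes are
$(2d-k)$-collapsible.
\end{thm}

\subsection{Reduction to polyhedra}

Discard those $v$ for which $\{v\}$ is not a face. For each face $\sigma$ of
$\Dim_k$, choose $k+1$ affinely independent points of $C_\sigma$. Replace
$C_v$ by the convex hull of the points chosen for the faces containing $v$.
Faces remain faces, and non-faces remain non-faces because the sets have
only shrunk.

For each face $\sigma$ of $\Cone_k$, choose a point $p_\sigma$ and $k$
linearly independent vectors such that $C_\sigma$ contains the translate by
$p_\sigma$ of the cone they generate. Replace $C_v$ by the convex hull of
the points $p_\sigma$ with $v\in\sigma$, plus the cone generated by all the
corresponding vectors. A closed or open convex set containing a ray contains
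the parallel ray from each of its points. So the new set lies in $C_v$, and
again the complex is unchanged.

Thus in both cases we may assume
$$C_v=\{x : f_e(x)\ge 0\text{ for all } e\in E_v\},$$
where the $E_v$ are disjoint finite index sets with union $E$, and
$f_e(x)=\langle a_e,x\rangle+f_e(0)$.

\begin{lem}\label{hull}
Let $A$ be a flat, let $W$ be the orthogonal complement of its direction
space, and let $Z$ be the set of $e\in E$ for which $f_e$ vanishes
identically on $A$. Then $C_\sigma$ is nonempty with affine hull $A$ if and
only if both of the following hold:
\begin{enumerate}
\item the vectors $a_e$ for $e\in E_\sigma\cap Z$ positively span $W$;
\item some $p\in A$ satisfies $f_e(p)>0$ for all $e\in E_\sigma\setminus Z$.
\end{enumerate}
\end{lem}

\proof
Note that $a_e\in W$ for $e\in Z$. Suppose (1) and (2) hold. By (2),
$C_\sigma$ contains a neighborhood of $p$ in $A$. Any $x\in C_\sigma$ has
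$\langle a_e,x-p\rangle\ge0$ for $e\in E_\sigma\cap Z$. By (1), $x-p$ is then
orthogonal to $W$, so $x\in A$.

Conversely, take $p$ in the relative interior of $C_\sigma$. An affine
function that is nonnegative on $C_\sigma$ and zero at $p$ vanishes on $A$,
which gives (2). If (1) failed, some nonzero $u\in W$ would have
$\langle a_e,u\rangle\ge 0$ for all $e\in E_\sigma\cap Z$. Then
$p+\epsilon u$ would lie in $C_\sigma\setminus A$ for small $\epsilon>0$.
\EOP

\subsection{Construction of the filtration}

We now prove Theorem \ref{dim-thm}. We divide the faces into strata, and
show that each stratum is the collection selected by a split system.

\medskip
{\bf Strata for $\Dim_k$.} Group the faces $\sigma$ by the affine hull $A$ of
$C_\sigma$. Fix one such $A$, of codimension $c\le d-k$, and let $W$ and $Z$
be as in Lemma \ref{hull}.

For the inner system, take $\langle a_e,x\rangle\ge b_e$ on $W$, for
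$e\in Z$, with generic negative numbers $b_e$. The origin is a solution, so
the inner condition for selection is condition (1) of the lemma.

For the outer system, choose an origin in $A$ and take $f_e\ge\delta_e$ on
$A$, for $e\notin Z$. Choose the $\delta_e>0$ generic, and so small that each
subsystem of the strict inequalities $f_e>0$ having a solution in $A$ also
has a solution with $f_e\ge\delta_e$. This is possible because there are
finitely many subsystems. The outer condition for selection is then
condition (2). So this split system of type $c$ selects exactly the stratum
of $A$.

\medskip
{\bf Strata for $\Cone_k$.} Let $U_\sigma$ be the linear span of the cone
$$\{u : \langle a_e,u\rangle\ge0\text{ for all } e\in E_\sigma\}.$$
When $C_\sigma$ is nonempty, this cone is its recession cone. Thus $\sigma$
is a face if and only if $C_\sigma\ne\emptyset$ and $\dim U_\sigma\ge k$.
Group the faces by $U_\sigma$. Fix one such subspace $U$, of codimension
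$c\le d-k$, and put $W=U^\perp$ and $Z=\{e : a_e\in W\}$.

Apply Lemma \ref{hull} to the linear parts of the $f_e$. It shows that
$U_\sigma=U$ if and only if the vectors $a_e$ for $e\in E_\sigma\cap Z$
positively span $W$, and some $u\in U$ has $\langle a_e,u\rangle>0$ for all
$e\in E_\sigma\setminus Z$. When such a $u$ exists, $C_\sigma$ is nonempty if
and only if the inequalities $f_e\ge0$ for $e\in E_\sigma\cap Z$ have a
solution $x\in W$. Indeed, the projection to $W$ of a point of $C_\sigma$ is
such a solution. In the other direction, $x+\lambda u\in C_\sigma$ for large
$\lambda$.

For the inner system, take $f_e\ge-\epsilon_e$ on $W$, for $e\in Z$. Choose
the $\epsilon_e>0$ generic, and so small that each subsystem of the
inequalities $f_e\ge0$ with no solution still has none after this
relaxation. This is possible by the Farkas lemma. For the outer system, take
$\langle a_e,u\rangle\ge\delta_e$ on $U$, for $e\notin Z$, with generic
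$\delta_e>0$. By the previous paragraph, this split system of type $c$
selects exactly the stratum of $U$.

\medskip
{\bf Combining the strata.} In both cases, Proposition \ref{split} gives each
stratum a Boolean filtration of width $d+c\le 2d-k$. Suppose
$\sigma\subseteq\tau$ are faces in different strata. Then the flat or
subspace attached to $\tau$ is properly contained in the one attached to
$\sigma$, so $\tau$ has the larger value of $c$. Concatenating the
filtrations in order of increasing $c$ therefore gives a Boolean filtration
of the whole complex. Lemma \ref{boolean} completes the proof of Theorem
\ref{dim-thm}.
\EOP

\subsection{Consequences and sharpness}

\begin{cor}\label{dim-matroid}
Let $1\le k\le d$, and let $M$ be a matroid on $V$. Suppose
$\dim C_\sigma\ge k$ for every independent set $\sigma$ of $M$. Then there is
a set $\tau$ with $\dim C_\tau\ge k$ whose complement has rank at most
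$2d-k$. The analogous statement holds for $k$-dimensional cones in closed or
open sets.
\end{cor}

\proof
Combine Theorems \ref{dim-thm} and \ref{km}.
\EOP

Theorem \ref{ubt} likewise applies to both complexes with $t=2d-k$. We do not
claim that the resulting bounds on face numbers are attained. The number
$2d-k$ itself is optimal, as we show next. For color classes of homogeneous
inequalities this optimality is also in [9].

\begin{prop}\label{sharp}
For $1\le k\le d$, there is a family of closed half-spaces in $\reals^d$ for
which $\Dim_k=\Cone_k$ and this complex is not $(2d-k-1)$-Leray.
\end{prop}

\proof
Identify a vector $a$ with the half-space $\langle a,x\rangle\ge0$. All
intersections are then cones, so $\Dim_k=\Cone_k$. Put $c=d-k$, let
$u_1,\dots,u_d$ be the standard basis, and let
$O=\{\pm u_1,\dots,\pm u_{c+1}\}$. Take $2c+1$ color classes that are copies
of $O$. For $c+2\le j\le d$, take one further class
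$\{\pm u_j+z : z\in O\}$. This makes $2c+1+(k-1)=2d-k$ classes.

The inequalities in any one class force $x_1=\dots=x_{c+1}=0$. So no class is
a face, its intersection having dimension at most $k-1$.

Now choose one vector from each class. The first $2c+1$ choices omit some
element of $O$, so they define a cone of dimension at least $1$ in the
coordinates $x_1,\dots,x_{c+1}$. Over any point of this cone, each of the
remaining $k-1$ choices restricts its own coordinate $x_j$ to a half-line.
The intersection thus has dimension at least $k$. If the complex were
$(2d-k-1)$-Leray, then Theorem \ref{km} would make some class a face.
\EOP

\begin{rk}
{\rm
Katchalski's Helly number for $\Dim_k$ is $\max\{d+1,2(d-k+1)\}$; see [14].
For $1<k<d$, this is smaller than $2d-k+1$. So the optimal Leray number of
$\Dim_k$ is larger than its Helly number would suggest, in contrast to
ordinary nerves and to $\Flat_k$.
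}
\end{rk}

\section{An application to intersections of large volume}\label{volume}

This section uses the case of rays in Theorem \ref{dim-thm} to bound the
homology of $\Vol_1$, after a controlled enlargement.

\begin{thm}\label{vol-thm}
For all $d,n\ge1$ there is a constant $c(d,n)>0$ with the following property.
For every family of $n$ convex sets in $\reals^d$, there is a
$(2d-1)$-Leray complex $\Delta$ with
$$\Vol_1\subseteq\Delta\subseteq\Vol_{c(d,n)}.$$
\end{thm}

\begin{examp}\label{cube}
{\rm
Take the $2d$ half-spaces bounding a cube of volume less than a given
$c\le1$. Any $2d-1$ of them meet in infinite volume. The only complex between
$\Vol_1$ and $\Vol_c$ is then the boundary of a $(2d-1)$-simplex, which is not
$(2d-2)$-Leray. So $2d-1$ cannot be lowered in Theorem \ref{vol-thm}.
}
\end{examp}

\subsection{Filtration by limiting shapes}

We use Painlev\'e--Kuratowski convergence of closed convex sets, and the
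following standard facts about it (see [18, Chapter 4]):
\begin{enumerate}
\item[(K1)] Every sequence has a subsequence converging to a closed convex
set, possibly empty.
\item[(K2)] A compact subset of the interior of the limit lies in all but
finitely many terms.
\item[(K3)] If the limit is nonempty and bounded, then all but finitely many
terms lie in one bounded set.
\end{enumerate}
Let $B$ be the closed unit ball. By John's theorem, every convex body has an
affine image lying between $B$ and $dB$.

\medskip\noindent{\sc Proof of Theorem \ref{vol-thm}.}
Suppose the theorem fails for some $d$ and $n$. Then for each $i\ge1$ there
is a family $(C^i_v)_{v\in V}$, with $|V|=n$, having no $(2d-1)$-Leray complex
between its complexes $\Vol_1$ and $\Vol_{1/i}$. Taking closures and
intersecting with a large enough ball changes neither complex. So we may
assume all the sets are compact.

Passing to a subsequence, we may assume that the complex
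$$N=\{\sigma : C^i_\sigma\text{ has nonempty interior}\}$$
does not depend on $i$. Write $N^+=N\setminus\{\emptyset\}$. For
$\sigma\in N^+$, choose invertible affine maps $T^i_\sigma$ with
$B\subseteq T^i_\sigma C^i_\sigma\subseteq dB$. Passing to a further
subsequence, we may assume the following for all $\sigma,\tau\in N^+$ and
$v\in V$. The numbers $\vol C^i_\sigma$ and $\vol C^i_\tau/\vol C^i_\sigma$
converge in $[0,\infty]$, and the sets $T^i_\sigma C^i_v$ converge. Put
$$\Delta=\{\emptyset\}\cup\{\sigma\in N^+ : \lim\vol C^i_\sigma>0\}.$$
For large $i$, this complex lies between $\Vol_1$ and $\Vol_{1/i}$. We obtain a
contradiction by showing that it is $(2d-1)$-Leray.

For $\sigma,\tau\in N^+$, put $g_i=T^i_\sigma(T^i_\tau)^{-1}$. Write
$\sigma\sim\tau$ if the sequence $(g_i)$ is relatively compact in the affine
group. This is an equivalence relation. Notice that
\begin{equation}\label{sandwich}
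g_iB\ \subseteq\ T^i_\sigma C^i_\tau\ \subseteq\ g_i(dB).
\end{equation}
It follows that $\sigma\sim\tau$ if and only if the sets $T^i_\sigma C^i_\tau$
are uniformly bounded and have volumes bounded away from zero. Indeed, the
first condition bounds the maps $g_i$, and the second bounds their
determinants away from zero. The converse is immediate from
(\ref{sandwich}). The rest of the proof has three parts.

\medskip
{\bf (1) The equivalence classes filter $N$ over $\Delta$.}
If $\sigma\sim\tau$, then $\vol C^i_\tau/\vol C^i_\sigma$ has a finite
positive limit. So $N\setminus\Delta$ is a union of classes. List these as
$S_1,\dots,S_m$, putting the class of $\sigma$ before the class of $\tau$
whenever this ratio tends to $0$.

Suppose $\sigma\subseteq\tau$ both lie in $N\setminus\Delta$. Then
$T^i_\sigma C^i_\tau\subseteq dB$. If the ratio has a positive limit, the
criterion above gives $\sigma\sim\tau$. Otherwise the class of $\sigma$ comes
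earlier. Hence each $\Delta_j=\Delta\cup S_1\cup\dots\cup S_j$ is a
subcomplex, with $\Delta_0=\Delta$ and $\Delta_m=N$.

\medskip
{\bf (2) Each class is a difference of two nerves.}
Fix $\sigma\in S_j$, and let $K_v$ be the limit of $T^i_\sigma C^i_v$. We claim
that a set $\tau\subseteq V$ belongs to $S_j$ if and only if $K_\tau$ is
bounded and has nonempty interior.

Put $D_i=T^i_\sigma C^i_\tau$. If $K_\tau$ has nonempty interior, then
$D_i\to K_\tau$. To see this, note that every cluster point of the $D_i$ lies
in $K_\tau$. By (K2), every compact subset of the interior of $K_\tau$ lies in
$D_i$ for large $i$, and this interior is dense in $K_\tau$. If in addition
$K_\tau$ is bounded, then $\tau\in N^+$, and (K3) together with the criterion
above gives $\tau\sim\sigma$.

Conversely, suppose $\tau\sim\sigma$. Some subsequence of $(g_i)$ converges to
an invertible map $g$, and (\ref{sandwich}) gives $gB\subseteq K_\tau$. So
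$K_\tau$ has nonempty interior. It is then the limit of the uniformly bounded
sets $D_i$, and hence is bounded. This proves the claim.

Let $\Gamma$ be the nerve of the interiors of the sets $K_v$, and let
$\Gamma'$ be the complex $\Cone_1$ of these interiors. An open convex set is
unbounded exactly when it contains a ray, so the claim says that
$S_j=\Gamma\setminus\Gamma'$.

\medskip
{\bf (3) Vanishing of homology.}
Fix $U\subseteq V$. The pairs $(\Delta_j[U],\Delta_{j-1}[U])$ and
$(\Gamma[U],\Gamma'[U])$ have the same relative chain complex, with basis the
members of $S_j$ contained in $U$. The complex $\Gamma$ is $d$-Leray by
Theorem \ref{wegner}, and $\Gamma'$ is $(2d-1)$-Leray by Theorem
\ref{dim-thm}. The exact sequence
$$\tilde H_q(\Gamma[U])\to H_q(\Gamma[U],\Gamma'[U])\to
\tilde H_{q-1}(\Gamma'[U])$$
shows that the relative homology vanishes for $q\ge 2d$. By induction on $j$,
we get $H_q(N[U],\Delta[U])=0$ for $q\ge2d$. Finally, $N$ is a nerve of open
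convex sets and so is $d$-Leray. The exact sequence
$$H_{q+1}(N[U],\Delta[U])\to\tilde H_q(\Delta[U])\to\tilde H_q(N[U])$$
now gives $\tilde H_q(\Delta[U])=0$ for $q\ge 2d-1$.
\EOP

\subsection{A fractional Helly theorem for volume}

Sampling removes the dependence on the number of sets. Write
$\beta(\alpha)=1-(1-\alpha)^{1/(2d)}$.

\begin{cor}\label{vol-frac}
For every $d\ge1$ and $\epsilon>0$ there is $c>0$ with the following property.
Suppose that among $n\ge 2d$ convex sets in $\reals^d$, at least
$\alpha\binom{n}{2d}$ of the $2d$-element subfamilies have an intersection of
volume at least $1$. Then some subfamily with at least
$(\beta(\alpha)-\epsilon)n$ members has an intersection of volume at least
$c$.
\end{cor}

\proof
As before, assume the sets are compact. Write $\beta=\beta(\alpha)$, and
assume $\beta>\epsilon$, since otherwise there is nothing to prove. Choose
$\eta>0$, depending only on $d$ and $\epsilon$, so that changing the argument
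of $\beta(\cdot)$ by at most $\eta$ changes its value by at most
$\epsilon/2$. In particular, $\alpha>\eta$. Put $D=d(d+3)/2$, and choose an
integer $m\ge\max\{2d,4D/\epsilon\}$ with
$$(m+1)^D\exp(-\epsilon^2(m-D)/8)<\eta .$$
Let $c_1$ be the least of $c(d,1),\dots,c(d,m)$. If $n\le m$, then Theorems
\ref{vol-thm} and \ref{ubt}(2) give the result with constant $c_1$. So assume
$n>m$, and put $c=c_1/d^d$.

Following [19], represent ellipsoids as $x+MB$ with $M$ positive definite, so
that $(x,M)$ is a point of $\reals^D$. Let $G_v$ be the set of ellipsoids in
$C_v$ of volume at least $c$. It is compact, and it is convex because
$\log\det$ is concave. For nonempty $\sigma$ with $G_\sigma\ne\emptyset$, let
$\mathcal E_\sigma$ be the lexicographically least point of $G_\sigma$. Then
$\mathcal E_\sigma=\mathcal E_\rho$ for some $\rho\subseteq\sigma$ with
$1\le|\rho|\le D$. This follows from Helly's theorem, applied to the sets
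$G_v$ for $v\in\sigma$ and the convex set of points lexicographically smaller
than $\mathcal E_\sigma$.

Let $S$ be a uniformly random $m$-element subset of $V$. The expected
proportion of its $2d$-element subsets that lie in $\Vol_1$ is at least
$\alpha$. So with probability at least $\eta$, this proportion is at least
$\alpha-\eta$. In that event, Theorems \ref{vol-thm} and \ref{ubt}(2) give
$\sigma\subseteq S$ with $|\sigma|\ge(\beta-\epsilon/2)m$ and
$\vol C_\sigma\ge c_1$. By John's theorem, $G_\sigma$ is nonempty. Hence there
is $\rho\subseteq S$, with $1\le|\rho|\le D$, such that $\mathcal E_\rho$ lies
in at least $(\beta-3\epsilon/4)m$ of the sets indexed by $S\setminus\rho$.

Suppose each $\mathcal E_\rho$ lies in fewer than $(\beta-\epsilon)n$ of all
the sets. Fix $\rho$ and condition on $\rho\subseteq S$. Then
$S\setminus\rho$ is a uniform sample from $V\setminus\rho$, in which the
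proportion of sets containing $\mathcal E_\rho$ is less than
$\beta-\epsilon$. Hoeffding's inequality, which holds for sampling without
replacement, bounds the conditional probability that $\rho$ behaves as above
by $\exp(-\epsilon^2(m-D)/8)$. Since $S$ has at most $(m+1)^D$ subsets of size
at most $D$, the probability that any such $\rho$ exists is less than $\eta$.
This is a contradiction. So some ellipsoid of volume at least $c$ lies in at
least $(\beta-\epsilon)n$ of the sets.
\EOP

\begin{rk}
{\rm
The fraction in Corollary \ref{vol-frac} is $1-\epsilon$ when $\alpha=1$. This
is impossible for subfamilies of any size smaller than $2d$, once
$\epsilon<1/(2d)$. To see this, take equally many copies of each half-space
in Example \ref{cube}. All smaller subfamilies meet in infinite volume, yet
any subfamily with more than a $1-1/(2d)$ fraction of the sets meets in the
small cube. We do not claim that $\beta(\alpha)$ is optimal for
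$\alpha<1$.
}
\end{rk}

\begin{qn}
How must the constant $c(d,n)$ in Theorem \ref{vol-thm} depend on $n$? May the
complex $\Delta$ always be chosen to be $(2d-1)$-collapsible?
\end{qn}

\end{document}
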